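\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}[section]
\newcommand{\ff}{{\mathbb F}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Convolutional codes with a long maximum distance profile based on Frobenius twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all parameters $(n,k,\delta)$ we give an explicit convolutional code with a maximum distance profile, over a field whose size has an exponent polynomial in the profile length $L$. If $1\le L\le\min\{k,n-k\}$, the field size is $n^{O(\delta L^6)}$. At a fixed rate this is $2^{\delta^{1+o(1)}}$ whenever $L=\delta^{o(1)}$, and the exponent is subquadratic in $\delta$ for $L\le\delta^{1/6-\varepsilon}$. The construction starts from a Reed--Solomon code with power series multipliers whose $j$th column distance is within $j^2$ of the Singleton bound. On algebraic curves, the same multipliers give linear codes over a fixed field whose first $L+1$ column distances are nearly optimal.
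\end{abstract}

\section{Introduction}

The $j$th column distance of a convolutional code determines how many erasures a receiver can tolerate when it may wait only $j$ time instants \cite{TRS}. For an $(n,k)$ code it is at most $(n-k)(j+1)+1$. A code of degree $\delta$ can meet this bound only up to the \emph{profile length}
\[
L=\Big\lfloor\frac{\delta}{k}\Big\rfloor+\Big\lfloor\frac{\delta}{n-k}\Big\rfloor .
\]
Codes that do so are said to have a maximum distance profile (MDP) \cite{GRS,HRS}. They exist over large fields, and the main problem is to write them down over small ones.

The explicit constructions in the literature fall into two groups. Those in the first group allow long profiles but use very large fields. At a fixed rate, the field size is $2^{O(\delta^2)}$ in \cite{GRS}, doubly exponential in \cite{ANP}, and $2^{O(\delta^2L\log\delta)}$ in \cite{ANNR}. In contrast, a conjecture in \cite{HST} predicts that $2^{O(\delta)}$ is enough.

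The second group begins with Chen \cite{Chen22}, who used skew polynomials to reach field size $\Theta(n^{2\delta})$ for $\delta=\min\{k,n-k\}$ and $n\ne 2k$. The exponent was lowered to $\delta$ in \cite{LCEL,Chen23}, and recently to $\lceil\delta/2\rceil$ by Shi, Qiu and Fang \cite{SQF}. All these codes have $L=1$. Chen asked in \cite{Chen22} for an extension to every $L$ and every $\delta$.

We give such an extension, and its cost is only polynomial in $L$, so the profile length may grow with the block length. Write $\kappa=\min\{k,n-k\}$. We construct an $(n,k,\delta)$ MDP code for all $n,k,\delta$, in deterministic polynomial time and in any prescribed characteristic. For $1\le L\le\kappa$ the field has size
\[
n^{O(\delta L^6)},
\]
where the implied constant is absolute (Corollary~\ref{cor:main}). In the same range, a field of size $n^{O(\delta)}$ suffices if the $j$th column distance may miss the bound by $j^2$ (Theorem~\ref{thm:near}). If it may miss by $\varepsilon n(j+1)$, a field depending only on $\varepsilon$ and $L$ suffices (Theorem~\ref{thm:fixed}). Zhu and Chen \cite{ZC} approached the MDP trade-off over constant alphabets with trellis codes built on expanders. Our codes are convolutional codes that are linear over their alphabet.

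The construction has two steps. First, we multiply the coordinates of a Reed--Solomon code by power series that are almost invariant under a twisted Frobenius map. This map preserves the zero pattern of a codeword. A skew Vandermonde determinant formed from the conjugates of a codeword therefore collects the zeros of all its blocks, while its degree stays small. Second, we remove the remaining loss with $O(L)$ auxiliary coordinates per block. The cost of this step depends only on $L$.

Several ingredients have precedents. A $2\times2$ Frobenius determinant is central to the proof for $L=1$ in \cite{SQF}. Counting the zeros of a larger determinant follows the folded Wronskian method of Guruswami and Kopparty \cite{GK}. Evaluation at points of a subfield is used in \cite{GX}, and our multipliers were suggested by Drinfeld's almost Frobenius-invariant vector bundles \cite{Dri}. The second step isolates one term of a determinant by monomial weights, as in \cite{ANP,Padro}. Passing from truncated codes to codes of a given degree is a partial realization problem, as in \cite{HRS,NS}.

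Section~\ref{sec:pre} collects background on convolutional codes and skew Vandermonde matrices. The codes are constructed in Section~\ref{sec:con}. Section~\ref{sec:rem} compares field sizes and states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Convolutional codes}

An $(n,k)$ convolutional code over a finite field $\ff$ is the row module of a matrix $G(D)\in\ff[D]^{k\times n}$ of rank $k$. The matrix is \emph{basic} if it has a polynomial right inverse. The \emph{degree} $\delta$ of the code is the largest degree of a $k\times k$ minor of $G(D)$.

It is convenient to allow power series. Let $G(D)=\sum_{l\ge0}G_lD^l$, where $G_0$ has rank $k$. Let $G_j^c$ be the block upper triangular matrix whose $(l,l')$ block is $G_{l'-l}$ for $0\le l\le l'\le j$. It represents multiplication by $G(D)$ modulo $D^{j+1}$. The $j$th \emph{column distance} is
\[
d_j^c=\min\{\wt((u_0,\dots,u_j)G_j^c)\mid u_0\ne0\}\le(n-k)(j+1)+1 .
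\]
We call $G(D)$ \emph{$J$-optimal} if equality holds for all $j\le J$. This property depends only on the row module of $G(D)$ modulo $D^{J+1}$. An $(n,k,\delta)$ code is MDP if it has a basic $L$-optimal generator matrix. We use two known results.

\begin{theorem}[\cite{GRS}]\label{thm:dual}
The dual of an $(n,k,\delta)$ MDP code is an $(n,n-k,\delta)$ MDP code.
\end{theorem}

\begin{lemma}[\cite{Forney,Kailath}]\label{le:mcmillan}
Let $A,B,C$ be matrices over $\ff$ of sizes $\delta\times\delta$, $k\times\delta$ and $\delta\times(n-k)$. Suppose that the rows of the matrices $BA^i$ span $\ff^\delta$, and so do the columns of the matrices $A^iC$. For any constant $k\times(n-k)$ matrix $P_0$, put $\hat P(D)=P_0+\sum_{l\ge1}BA^{l-1}CD^l$. Then the $\ff(D)$-row space of $(I_k\ \ \hat P(D))$ has a basic polynomial generator matrix, and the code it generates has degree $\delta$.
\end{lemma}

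Such a basic matrix has the form $Q(D)(I_k\ \ \hat P(D))$. Its constant term has rank $k$, so $Q(0)$ is invertible. Hence it has the same column distances as $(I_k\ \ \hat P(D))$.

\subsection{Skew Vandermonde matrices}

Let $F$ be an algebraic function field with full constant field $\ff_q$, and fix a rational place $P_\infty$. The other rational places of $F$ will be called \emph{points}. Let $\kk=\ff_{q^m}$, and let $\cR$ be the ring of functions in $\kk F$ that have no pole outside $P_\infty$. For nonzero $u\in\cR$, write $\deg u$ for the pole order at $P_\infty$. Then $u$ has exactly $\deg u$ zeros, counted with multiplicities and degrees.

Except in Theorem~\ref{thm:fixed}, we only need $F=\ff_q(x)$. In that case $\cR=\kk[x]$, the points are the elements of $\ff_q$, and $\deg$ is the usual degree.

Let $\sigma$ be the automorphism of $\kk F$ that fixes $F$ and acts on $\kk$ by $\alpha\mapsto\alpha^q$. It has order $m$ and preserves degrees. If $c$ vanishes at a point, then so does $\sigma(c)$. The next lemma is a case of the skew Vandermonde criterion of Lam and Leroy \cite{LL}, with one element taken from each of $s$ conjugacy classes.

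\begin{lemma}\label{le:skew}
Let $\rho\in\ff_q^*$ be such that $1,\rho^m,\dots,\rho^{(s-1)m}$ are distinct, and let $c_0,\dots,c_{s-1}\in\kk F$ be nonzero. Then
\[
\det\big(\rho^{al}\sigma^a(c_l)\big)_{0\le a,l<s}\ne0 .
\]
\end{lemma}

\begin{proof}
The rows are $c,\tau c,\dots,\tau^{s-1}c$, where $c=(c_l)_l$ and $\tau$ is the semilinear map $(v_l)_l\mapsto(\rho^l\sigma(v_l))_l$. If the rows are dependent, then some $\tau^ac$ with $a<s$ lies in the span of its predecessors. This span is then a proper $\tau$-invariant subspace containing $c$. It therefore contains the vectors $\tau^{mi}c=(\rho^{mil}c_l)_l$ for $0\le i<s$. These are independent by the ordinary Vandermonde determinant, a contradiction.
\end{proof}

\section{Construction}\label{sec:con}

We begin with the multipliers. Throughout, $J\ge1$ is the last time instant at which column distances are to be controlled.

\begin{construction}\label{con:1}
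Let $f\ge J$ and $m=f+J$, and let $q\ge mJ+2$ be a prime power. Let $\rho$ be a primitive element of $\ff_q$, let $\kk=\ff_{q^m}=\ff_q(\theta)$, and put $\theta_i=\sigma^i(\theta)$. Choose $y\in F\cap\cR$ of degree $\gamma\ge1$, and define
\[
\lambda_i=1+\frac{\rho^iD}{y-\theta_i}\quad(i\ge0),\qquad
\Lambda=\lambda_0\lambda_1\cdots\lambda_{f-1}.
\]
Given $\phi_1,\dots,\phi_k\in F\cap\cR$ and distinct points $P_1,\dots,P_n$, let
\[
E(D)=\big(\phi_i(P_j)\,\Lambda(P_j,D)\big)_{1\le i\le k,\ 1\le j\le n}.
\]
In the \emph{Reed--Solomon case} we take $F=\ff_q(x)$, $y=x$ and $\phi_i=x^{i-1}$.
\end{construction}

Since $\theta_i\notin\ff_q$, the function $y-\theta_i$ vanishes at no point, so $E(D)$ is well defined. The following bound on zeros is the basis of all our results. The exponent $e=-1$ will be needed for the dual code.

\begin{proposition}\label{prop:zeros}
Let $u=\sum_lu_lD^l$, where each $u_l\in\cR$ is zero or has degree at most $h$. Let $e\in\{1,-1\}$ and write $c=\Lambda^eu=\sum_lc_lD^l$. Suppose that $1\le s\le J+1$ and that $c_0,\dots,c_{s-1}$ are nonzero functions. Let $z$ be the number of pairs $(l,P)$ such that $l<s$, $P$ is a point, and $c_l(P)=0$. Then
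\begin{equation}\label{eq:z1}
z\le s\big(h+(s-1)\gamma\big).
\end{equation}
If moreover $c_s=0$, then
\begin{equation}\label{eq:z2}
z+(f-s+1)\gamma\le s\big(h+(s-1)\gamma\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be the ring automorphism of $\kk F[[D]]$ that acts on coefficients by $\sigma$ and sends $D$ to $\rho D$. Then $\tau\lambda_i=\lambda_{i+1}$. Let $W$ be the determinant whose $a$th row, for $0\le a<s$, consists of the first $s$ coefficients of $\tau^ac$. As $q-1>mJ$, Lemma~\ref{le:skew} gives $W\ne0$.

We first bound the poles of $W$. Put
\[
I_a=\{a,\dots,a+f-1\},\qquad I^-=\{s-1,\dots,f-1\},\qquad I^+=\{0,\dots,f+s-2\}.
\]
Then $I^-\subset I_a\subset I^+$, and the elements $\theta_i$ with $i\in I^+$ are distinct. Define
\begin{align*}
\Xi&=\prod_{i\in I^-}\lambda_i, & T_a&=I_a\setminus I^- &&\text{if } e=1,\\
\Xi&=\prod_{i\in I^+}\lambda_i^{-1}, & T_a&=I^+\setminus I_a &&\text{if } e=-1.
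\end{align*}
In both cases $|T_a|=s-1$, $T_a\cap I^-=\emptyset$, and
\[
\tau^ac=\Xi\,v_a,\qquad\text{where } v_a=(\tau^au)\prod_{i\in T_a}\lambda_i .
\]
Multiplication by a power series with constant term $1$ is unipotent modulo $D^s$. Hence $W$ is also the determinant formed from the first $s$ coefficients of the series $v_a$.

After multiplication by $\prod_{i\in T_a}(y-\theta_i)$, the coefficients of $v_a$ lie in $\cR$ and have degree at most $h+(s-1)\gamma$. Thus
\[
\widetilde W=W\prod_{a=0}^{s-1}\prod_{i\in T_a}(y-\theta_i)
\]
is a nonzero element of $\cR$ of degree at most $s(h+(s-1)\gamma)$.

All entries $\rho^{al}\sigma^a(c_l)$ of the original determinant are regular at every point $P$. If $c_l(P)=0$, then the whole $l$th column vanishes at $P$. So $\widetilde W$ has at least $z$ zeros at points, counted with multiplicity. This proves \eqref{eq:z1}.

Now let $c_s=0$. Fix $i\in I^-$ and a zero $Q$ of $\pi=y-\theta_i$. Put $w_a=\lambda_i^{-e}\,\tau^ac=\sum_lw_{a,l}D^l$. This series is the product of $\tau^au$ and factors $\lambda_{i'}^{e}$ with $i'\in I_a\setminus\{i\}$, so its coefficients are regular at $Q$. As before, $W=\det(w_{a,l})_{a,l<s}$. The coefficient of $D^s$ in $\lambda_i^ew_a$ is zero. This says that
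\[
\rho^iw_{a,s-1}=-\pi w_{a,s}\quad(e=1),\qquad
\sum_{d=0}^{s}(-\rho^i)^d\pi^{s-d}w_{a,s-d}=0\quad(e=-1).
\]
So column $s-1$ in the first case, and column $0$ in the second, is divisible by $\pi$ in the local ring at $Q$.

Each $i\in I^-$ therefore contributes $\gamma$ zeros to $\widetilde W$. These zeros are not points, and they are different for different $i$. Since $|I^-|=f-s+1$, we obtain \eqref{eq:z2}.
\end{proof}

The proposition already gives codes that are close to MDP.

\begin{theorem}\label{thm:near}
Let $1\le k<n\le q$ and $f=J(k+J)$. In the Reed--Solomon case, the matrix $E(D)$ is defined over $\ff_{q^{J(k+J+1)}}$ and satisfies
\[
d_j^c\ge(n-k)(j+1)+1-j^2\qquad(0\le j\le J).
\]
\end{theorem}

\begin{proof}
A codeword with nonzero initial input is obtained by evaluating $c=\Lambda u$, where $u_0\ne0$ and all $u_l$ have degree at most $k-1$. Here $c_0=u_0\ne0$. If $c_s$ were the first zero coefficient and $s\le J$, then \eqref{eq:z2} would give $f\le s(k+s-1)-1$, which is false. Thus $c_0,\dots,c_J$ are nonzero. By \eqref{eq:z1}, the first $j+1$ blocks contain at most $(j+1)(k+j-1)=k(j+1)+j^2-1$ zeros.
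\end{proof}

\begin{theorem}\label{thm:fixed}
For every $0<\varepsilon<1$ and $J\ge1$ there is a field of size $2^{O(J^2\varepsilon^{-1}\log(2J/\varepsilon))}$ with the following property. For infinitely many $n$ and every $1\le k\le(1-\varepsilon)n$, one can construct over it, in time polynomial in $n$, an $(n,k)$ convolutional code of memory at most $J$ with
\[
d_j^c\ge(n-k-\varepsilon n)(j+1)\qquad(0\le j\le J).
\]
\end{theorem}

\begin{proof}
Take $f=\lceil5J^2/\varepsilon\rceil$ and $m=f+J$. Let $q$ be the least power of $4$ with $q\ge mJ+2$ and $\sqrt q\ge1+8J/\varepsilon$. Then $q^m$ has the stated size. For infinitely many $n$, the tower of \cite{GS} provides a function field over $\ff_q$ with $n$ points and genus $g\le n/(\sqrt q-1)\le\varepsilon n/(8J)$. Bases of its Riemann--Roch spaces at $P_\infty$ can be computed in polynomial time \cite{Shum}.

Let $n\ge2J/\varepsilon$ and $\gamma=\lfloor\varepsilon n/(2J)\rfloor$, so that $\gamma\ge\varepsilon n/(4J)\ge2g$. By the Riemann--Roch theorem there are a function $y$ of degree $\gamma$ and independent functions $\phi_1,\dots,\phi_k$ of degree at most $h=k+g-1$. Since $h<n$, the matrix $E(0)$ has rank $k$. We use the truncation of $E(D)$ modulo $D^{J+1}$.

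Let $c=\Lambda u$ correspond to a codeword with $u_0\ne0$. If $c_s$ were the first zero coefficient and $s\le J$, then \eqref{eq:z2} would give $f<Jn/\gamma+J^2\le5J^2/\varepsilon$, which is false. Hence \eqref{eq:z1} applies and yields $d_j^c\ge(j+1)(n-h-J\gamma)\ge(j+1)(n-k-\varepsilon n)$.
\end{proof}

We now remove the loss $j^2$ from Theorem~\ref{thm:near}. We start from a slightly longer code of slightly larger dimension, impose a few checks on the added coordinates, and then delete those coordinates.

\begin{construction}\label{con:2}
Let $1\le k<n$, and put
\[
b=3J,\qquad K=k+b,\qquad N=n+2b,\qquad f=J(K+J),\qquad m=f+J,\qquad t=108(J+2)^6 .
\]
Let $q\ge\max\{N,mJ+2\}$ be a prime power. Let $E(D)$ be the $K\times N$ matrix over $\kk=\ff_{q^m}$ given by the Reed--Solomon case of Construction~\ref{con:1}. Write $E=(E'\ \ E'')$, where $E'$ has $n$ \emph{main} columns and $E''$ has $2b$ \emph{auxiliary} columns. Let $E'_{[k]}$ consist of the first $k$ columns of $E'$.

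Let $\ff=\kk(\eta)$ have degree $t$ over $\kk$, and put $M=2b(J+1)$. Define $\Phi(D)=\sum_{d=0}^J\Phi_dD^d$ by
\[
(\Phi_d)_{\alpha\beta}=\eta^{(M+\alpha-2db-2\beta)^2}\qquad(0\le\alpha<2b,\ 0\le\beta<b).
\]
Finally, set
\[
S(D)=\big(E'_{[k]}(D)\ \ \ E''(D)\Phi(D)\big),\qquad G(D)=(I_k\ \ 0)\,S(D)^{-1}E'(D).
\]
\end{construction}

We will see that the $K\times K$ matrix $S(0)$ is invertible, so that $G(D)$ is defined. For $1\le s\le J+1$, let $\cE_s$ be the row space of $E_{s-1}^c$ over $\kk$. It has dimension $Ks$, and its blocks are numbered $0,\dots,s-1$.

\begin{proposition}\label{prop:two}
Let $1\le s\le J+1$.
\begin{enumerate}
\item A word of $\cE_s$ with nonzero initial block has at most $s(K+J)$ zeros.
\item Let $Z$ be a set of positions that has at most $\nu(K-J)$ elements in the first $\nu$ blocks, for every $1\le\nu\le s$. Then the columns of $E_{s-1}^c$ indexed by $Z$ are independent.
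\end{enumerate}
\end{proposition}

\begin{proof}
The first item follows from Theorem~\ref{thm:near}, since $s(K+s-2)\le s(K+J)$.

For the second, let $(x_0,\dots,x_{s-1})$ be a dependency supported on $Z$, and let $x_j$ be its last nonzero block. Put $\bar x(D)=\sum_{l=0}^jx_{j-l}D^l$. The dependency says that $E(D)\bar x(D)^T\equiv0$ modulo $D^{j+1}$. So the first $j+1$ coefficients of the vector $(\Lambda(P_i,D)\bar x_i(D))_{i=1}^N$ lie in the dual of a Reed--Solomon code of dimension $K$.

This dual consists of the vectors $(\beta_iv(P_i))_i$ with $\deg v\le N-K-1$, for fixed nonzero $\beta_i$. Consequently
\[
\bar x_i(D)\equiv\beta_i\,c(P_i,D)\pmod{D^{j+1}},\qquad c=\Lambda^{-1}u,
\]
where $u_0\ne0$ and all $u_l$ have degree at most $N-K-1$.

Let $\nu\le j+1$ be maximal such that $c_0,\dots,c_{\nu-1}$ are nonzero. If $\nu=j+1$, then \eqref{eq:z1} shows that the weight of the dependency is at least
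\[
\nu N-\nu(N-K+\nu-2)=\nu(K-\nu+2)>(j+1)(K-J).
\]
If $\nu\le j$, then $1\le\nu\le J\le K$, and \eqref{eq:z2} shows that the weight is at least
\[
\nu(K-\nu+1)+f+1>K+JK\ge(j+1)K .
\]
Both bounds contradict the assumption on the first $j+1$ blocks of $Z$.
\end{proof}

The next proposition describes the subspaces on which the checks $\Phi(D)$ are injective.

\begin{proposition}\label{prop:filter}
Let $1\le s\le J+1$, and let $U\subset(\kk^{2b})^s$ be a subspace. Suppose that, for each $0\le l<s$, the vectors of $U$ whose first $l$ blocks vanish form a space of dimension at most $b(s-l)$. Then $x\mapsto x\Phi_{s-1}^c$ is injective on the $\ff$-span of $U$.
\end{proposition}

\begin{proof}
Number the rows and columns of $\Phi_{s-1}^c$ from $0$. Its $(i,j)$ entry is $\eta^{w(i,j)}$, with $w(i,j)=(M+i-2j)^2$, if $\lfloor j/b\rfloor\ge\lfloor i/(2b)\rfloor$. Otherwise the entry is zero. Since $M+i-2j>0$, the function $w$ is strictly increasing in $i$. Also, for $i<i'$ and $j<j'$,
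\begin{equation}\label{eq:monge}
w(i,j')+w(i',j)-w(i,j)-w(i',j')=4(i'-i)(j'-j)>0 .
\end{equation}

Let $X$ be a basis matrix of $U$ in row echelon form, with pivot columns $p_1<\dots<p_r$. Here $r\le bs$. Every nonzero maximal minor of $X$ uses columns $i_1<\dots<i_r$ with $i_a\ge p_a$ for all $a$.

Let $j_a=bs-r+a-1$ for $1\le a\le r$; these are the last $r$ columns of $\Phi_{s-1}^c$. If $p_a$ lies in block $l$, the hypothesis gives $r-a+1\le b(s-l)$, that is, $j_a\ge bl$. So every entry $(p_a,j_a)$ of $\Phi_{s-1}^c$ is nonzero.

Expand the minor of $X\Phi_{s-1}^c$ on the columns $j_1,\dots,j_r$ by the Cauchy--Binet and Leibniz formulas. Each nonzero term is an element of $\kk^*$ times $\eta$ to the power $\sum_aw(i_a,j_{\psi(a)})$, for some permutation $\psi$. By \eqref{eq:monge} and the monotonicity of $w$, this exponent has a unique minimum, at $i_a=p_a$ and $\psi=\mathrm{id}$. The corresponding term is nonzero.

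The minor is therefore the value at $\eta$ of a nonzero polynomial over $\kk$. Its degree is less than $bs(M+2b)^2\le108J^3(J+2)^3<t$. Hence the minor is nonzero.
\end{proof}

\begin{theorem}\label{thm:opt}
In Construction~\ref{con:2}, the matrix $S(0)$ is invertible, and $G(D)$ is a $J$-optimal matrix of the form $(I_k\ \ P(D))$ over $\ff_{q^{mt}}$.
\end{theorem}

\begin{proof}
Let $1\le s\le J+1$. Call a set $Z$ of main positions in the first $s$ blocks \emph{admissible} if $|Z|=ks$ and $Z$ has at most $k\nu$ elements in the first $\nu$ blocks, for every $\nu\le s$. Fix such a set. For $0\le l\le s$, let $Y_l$ be the space of words of $\cE_s$ that vanish on $Z$ and on all auxiliary positions of the first $l$ blocks.

\begin{claim}\label{cl:hall}
We have $\dim Y_l\le b(s-l)$ for $0\le l\le s$.
\end{claim}

We first deduce the theorem from the claim. Since $Y_s=0$, projection to the auxiliary positions maps $Y_0$ isomorphically onto a subspace $U$. By the claim, $U$ satisfies the hypothesis of Proposition~\ref{prop:filter}. The words of the $\ff$-span of $\cE_s$ that vanish on $Z$ form the $\ff$-span of $Y_0$. So for $u(D)\in\ff[[D]]^K$ we obtain
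\begin{equation}\label{eq:key}
uE''\Phi\equiv0 \pmod{D^s}\ \text{ and }\ uE'\text{ vanishes on }Z\quad\Longrightarrow\quad u\equiv0\pmod{D^s}.
\end{equation}
Take $s=1$, and let $Z$ be the first $k$ positions. Then \eqref{eq:key} says that $S(0)$ is invertible.

For an input $v(D)$, put $u=(v\ \ 0)S^{-1}$. Then $uE'_{[k]}=v$, $uE''\Phi=0$ and $uE'=vG$. In particular $G(D)$ has the stated form.

Suppose that $v_0\ne0$ and that $vG$ has at least $ks$ zeros in its first $s$ blocks, for some $1\le s\le J+1$. Choose $s$ minimal. Any $ks$ of these zeros form an admissible set. By \eqref{eq:key} we get $u\equiv0$ modulo $D^s$, and hence $v_0=0$. This contradiction shows that $G(D)$ is $J$-optimal.

\emph{Proof of Claim~\ref{cl:hall}}: Assume that $Y_l\ne0$. Let $l_0$ be the first block in which some word of $Y_l$ is nonzero, and put $s'=s-l_0$. Because $E(0)$ has full rank, deleting the first $l_0$ blocks embeds $Y_l$ in $\cE_{s'}$. From now on we count blocks after this deletion.

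Order $Z$ by blocks, and let $Z'$ consist of its last $ks'$ elements. By admissibility, $Z'$ avoids the deleted blocks, and the number $\zeta_\nu$ of its elements in the first $\nu$ remaining blocks satisfies
\[
\zeta_\nu\le k\nu\qquad(1\le\nu\le s').
\]
Put $l'=\max\{l-l_0,0\}$ and $\mu_\nu=\min\{\nu,l'\}$. Some word of $Y_l$ has a nonzero initial block, and it has at least $\zeta_\nu+2b\mu_\nu$ zeros in its first $\nu$ blocks. Item~1 of Proposition~\ref{prop:two} gives
\[
\zeta_\nu+2b\mu_\nu\le\nu(K+J).
\]
Averaging the last two inequalities and using $b=3J$, we find
\begin{equation}\label{eq:avg}
\zeta_\nu+b\mu_\nu\le\nu(k+2J)=\nu(K-J).
\end{equation}

Add to $Z'$ exactly $b$ auxiliary positions from each of the first $l'$ blocks. By \eqref{eq:avg} and Item~2 of Proposition~\ref{prop:two}, the resulting $ks'+bl'$ positions impose independent conditions on $\cE_{s'}$. Every word of $Y_l$ vanishes on them. Therefore
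\[
\dim Y_l\le Ks'-ks'-bl'=b(s'-l')\le b(s-l).
\]
This proves the claim and the theorem.
\end{proof}

It remains to obtain a basic polynomial matrix of the prescribed degree. We use the realization method of Ho and Kalman \cite{HK}. Optimality for one additional time instant supplies the nonsingular Hankel matrix that it needs.

\begin{proposition}\label{prop:real}
Let $\delta\ge1$, and let $L$ be the profile length of $(n,k,\delta)$. If $(I_k\ \ P(D))$ is $(L+1)$-optimal over $\ff$, then an $(n,k,\delta)$ MDP code over $\ff$ can be computed from it in polynomial time.
\end{proposition}

\begin{proof}
Write $P(D)=\sum_lP_lD^l$, $a=\lfloor\delta/k\rfloor$ and $a'=\lfloor\delta/(n-k)\rfloor$, so that $L=a+a'$. Consider the block Hankel matrix with entry $(P_{i+j+1})_{\alpha\beta}$ in row $(i,\alpha)$ and column $(j,\beta)$, where $i,j\ge0$. Order rows and columns lexicographically, and call the first $\delta$ of each \emph{selected}. The selected rows include all rows with $i<a$ and none with $i>a$. The same holds for the columns, with $a'$ in place of $a$.

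We first show that the selected $\delta\times\delta$ submatrix is nonsingular. A dependency $(x_{i\alpha})$ among its rows defines a nonzero input $v(D)=\sum_{i\le a}x_iD^{a-i}$ of weight at most $\delta$. The series $vP$ then has $\delta$ zeros in the blocks $a+1,\dots,L+1$. Let $l_0\le a$ be the first nonzero block of $v$. The codeword $(v\ \ vP)$ has weight at most $(n-k)(L+2-l_0)$ in the blocks $l_0,\dots,L+1$. This contradicts $(L+1)$-optimality.

Let $h_{i\alpha}\in\ff^\delta$ be row $(i,\alpha)$ restricted to the selected columns. The selected rows form a basis of $\ff^\delta$. Hence there are a unique matrix $A$ and unique column vectors $g_{j\beta}$ such that, for every selected $(i,\alpha)$,
\[
h_{i\alpha}A=h_{i+1,\alpha},\qquad h_{i\alpha}g_{j\beta}=(P_{i+j+1})_{\alpha\beta}.
\]
If $(j,\beta)$ is selected, then $g_{j\beta}$ is the corresponding unit vector. So the second identity holds whenever the row or the column is selected. When both are selected,
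\[
h_{i\alpha}Ag_{j\beta}=(P_{i+j+2})_{\alpha\beta}=h_{i\alpha}g_{j+1,\beta}.
\]
Thus $Ag_{j\beta}=g_{j+1,\beta}$ for selected $(j,\beta)$. It follows that $h_{0\alpha}A^i=h_{i\alpha}$ for $i\le a$, and that $A^jg_{0\beta}=g_{j\beta}$ for $j\le a'$.

Let $B$ have rows $h_{0\alpha}$, and let $C$ have columns $g_{0\beta}$. By the preceding identities, $A,B,C$ satisfy the spanning hypotheses of Lemma~\ref{le:mcmillan}. For $1\le l\le L$, write $l-1=i+j$ with $i\le a$ and $j\le a'$. One of these two inequalities is strict, so $BA^{l-1}C=P_l$.

Hence $\hat P\equiv P$ modulo $D^{L+1}$. The code given by Lemma~\ref{le:mcmillan} has degree $\delta$ and a basic $L$-optimal generator matrix. All the steps are linear algebra.
\end{proof}

\begin{corollary}\label{cor:main}
Let $1\le k<n$ and $\delta\ge1$. Put
\[
\kappa=\min\{k,n-k\},\qquad J=L+1,\qquad m=J(\kappa+4J+1),\qquad t=108(J+2)^6 .
\]
For every prime power $q\ge\max\{n+6J,\,mJ+2\}$, an $(n,k,\delta)$ MDP convolutional code over $\ff_{q^{mt}}$ can be constructed deterministically in time polynomial in $n$, $\delta$ and $q$. If $1\le L\le\kappa$, then $q$ can be chosen so that the field size is $n^{O(\delta L^6)}$.
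\end{corollary}

\begin{proof}
By Theorem~\ref{thm:dual} we may assume that $k=\kappa$. Apply Theorem~\ref{thm:opt} with $J=L+1$, and then Proposition~\ref{prop:real}. The fields $\kk$ and $\ff$ can be constructed in deterministic polynomial time by \cite{Shoup}. All the power series are needed only modulo $D^{L+3}$.

Now let $1\le L\le\kappa$. The least admissible power of $2$ satisfies $q=n^{O(1)}$. Since $\kappa L\le2\delta$, we also have $mt=O(\kappa L^7)=O(\delta L^6)$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

Table~\ref{tab:comp} compares explicit constructions at a fixed rate, where $\delta=\Theta(nL)$ for $L\ge1$. By Corollary~\ref{cor:main}, the logarithm of the field size is $\delta^{1+o(1)}$ whenever $L=\delta^{o(1)}$. It is $O(\delta^{2-6\varepsilon}\log\delta)$ whenever $L\le\delta^{1/6-\varepsilon}$. So the exponent stays below the quadratic one of \cite{GRS} even when the profile length is a small power of the degree.

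\begin{table}[!t]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|}
\hline
Field size & Profile length & Reference\\
\hline\hline
$2^{O(\delta^2)}$ & unbounded & \cite{GRS}\\ \hline
$2^{2^{O(\delta)}}$ & unbounded & \cite{ANP}\\ \hline
$2^{O(\delta^2L\log\delta)}$ & unbounded & \cite{ANNR}\\ \hline
$2^{O(\delta\log\delta)}$ & $L=1$ & \cite{Chen22,LCEL,Chen23,SQF}\\ \hline
$2^{O(\delta L^6\log\delta)}$ & $1\le L\le\min\{k,n-k\}$ & Corollary~\ref{cor:main}\\
\hline\hline
$2^{O(\delta)}$ & unbounded & conjectured in \cite{HST}\\ \hline
\end{tabular}
\caption{Field sizes of explicit MDP convolutional codes of fixed rate.}
\label{tab:comp}
\end{table}

These results fall short of the conjectured size $2^{O(\delta)}$ in two ways. First, the Reed--Solomon code needs $n$ evaluation points in the ground field, which puts a factor $\log n$ in the exponent. Curves avoid this factor in Theorem~\ref{thm:fixed}, but only at the price of exact optimality. Second, the method gains nothing when the profile is long compared with the block length. In particular, it does not improve on \cite{GRS} for $(2,1,\delta)$ codes. For $L=1$, the constants in \cite{SQF} are much smaller than ours.

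The power $L^6$ comes entirely from the checks $\Phi(D)$, and we have not tried to optimize it. Finding an explicit construction with a subquadratic exponent for every profile length remains open.

\begin{thebibliography}{99}
\bibitem{TRS} V.~Tom\'as, J.~Rosenthal, and R.~Smarandache, ``Decoding of convolutional codes over the erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{GRS} H.~Gluesing-Luerssen, J.~Rosenthal, and R.~Smarandache, ``Strongly-MDS convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{HRS} R.~Hutchinson, J.~Rosenthal, and R.~Smarandache, ``Convolutional codes with maximum distance profile,'' \emph{Systems Control Lett.}, vol.~54, 2005.
\bibitem{ANP} P.~Almeida, D.~Napp, and R.~Pinto, ``A new class of superregular matrices and MDP convolutional codes,'' \emph{Linear Algebra Appl.}, vol.~439, 2013.
\bibitem{ANNR} G.~N. Alfarano, D.~Napp, A.~Neri, and V.~Requena, ``Weighted Reed--Solomon convolutional codes,'' \emph{Linear Multilinear Algebra}, vol.~72, 2024.
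\bibitem{HST} R.~Hutchinson, R.~Smarandache, and J.~Trumpf, ``On superregular matrices and MDP convolutional codes,'' \emph{Linear Algebra Appl.}, vol.~428, 2008.
\bibitem{Chen22} Z.~Chen, ``Convolutional codes with a maximum distance profile based on skew polynomials,'' arXiv:2112.04118, 2021.
\bibitem{LCEL} G.~Luo, X.~Cao, M.~F. Ezerman, and S.~Ling, ``A construction of maximum distance profile convolutional codes with small alphabet sizes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{Chen23} Z.~Chen, ``A lower bound on the field size of convolutional codes with a maximum distance profile and an improved construction,'' arXiv:2305.08388, 2023.
\bibitem{SQF} H.~Shi, R.~Qiu, and W.~Fang, ``Field sizes of maximum distance profile convolutional codes: Constructions and lower bounds,'' arXiv:2612.26570, 2026.
\bibitem{ZC} Y.~Zhu and Z.~Chen, ``Trellis codes with a good distance profile constructed from expander graphs,'' arXiv:2602.08718, 2026.
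\bibitem{GK} V.~Guruswami and S.~Kopparty, ``Explicit subspace designs,'' \emph{Combinatorica}, vol.~36, 2016.
\bibitem{GX} V.~Guruswami and C.~Xing, ``List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound,'' in \emph{Proc. STOC}, 2013.
\bibitem{Dri} V.~G. Drinfeld, ``Varieties of modules of $F$-sheaves,'' \emph{Funct. Anal. Appl.}, vol.~21, 1987.
\bibitem{Padro} C.~Padr\'o, ``Efficient representation of lattice path matroids,'' arXiv:2310.10489, 2023.
\bibitem{NS} D.~Napp and R.~Smarandache, ``Constructing strongly-MDS convolutional codes with maximum distance profile,'' \emph{Adv. Math. Commun.}, vol.~10, 2016.
\bibitem{Forney} G.~D. Forney, Jr., ``Minimal bases of rational vector spaces, with applications to multivariable linear systems,'' \emph{SIAM J. Control}, vol.~13, 1975.
\bibitem{Kailath} T.~Kailath, \emph{Linear Systems}. Prentice-Hall, 1980.
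\bibitem{LL} T.~Y. Lam and A.~Leroy, ``Vandermonde and Wronskian matrices over division rings,'' \emph{J. Algebra}, vol.~119, 1988.
\bibitem{GS} A.~Garcia and H.~Stichtenoth, ``On the asymptotic behaviour of some towers of function fields over finite fields,'' \emph{J. Number Theory}, vol.~61, 1996.
\bibitem{Shum} K.~W. Shum, I.~Aleshnikov, P.~V. Kumar, H.~Stichtenoth, and V.~Deolalikar, ``A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.
\bibitem{HK} B.~L. Ho and R.~E. Kalman, ``Effective construction of linear state-variable models from input/output functions,'' \emph{Regelungstechnik}, vol.~14, 1966.
\bibitem{Shoup} V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, 1990.
\end{thebibliography}
\end{document}
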